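# An elementary proof of the rates for quantile estimation in deconvolution with unknown error distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convergence rates of Dattner, Reiß and Trabs for the plug-in quantile estimator in deconvolution with unknown error distribution are derived from second moment calculations alone. No Fourier multiplier theorem, empirical process theory or concentration inequality is used. The argument also gives a stronger theorem: it covers every positive Hölder exponent and every search interval, and it needs only two moments of the errors. The same estimates yield the adaptive rate for a slightly modified version of their bandwidth rule.

*Keywords:* adaptive estimation; deconvolution; distribution function; plug-in estimator; quantile function

## 1. Introduction

Recovering features of a distribution from noisy measurements is a basic ill-posed problem of nonparametric statistics. Consider observations

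$$Y_j=X_j+\varepsilon_j,\qquad j=1,\dots,n,$$

where the $X_j$ are i.i.d. with density $f$ and distribution function $F$, and the $\varepsilon_j$ are i.i.d. with density $f_\varepsilon$ and independent of $(X_j)$. The target is the $\tau$-quantile $q$ of $F$ for a fixed $\tau\in(0,1)$. The error density is accessible only through an i.i.d. sample $\varepsilon_1^*,\dots,\varepsilon_m^*$ from $f_\varepsilon$, which may depend on $(Y_j)$ in any way.

Write $\mathcal Fg(u)=\int e^{iux}g(x)\,dx$ and $\mathcal F^{-1}h(x)=\frac1{2\pi}\int e^{-iux}h(u)\,du$. Let $\varphi_X,\varphi_Y,\varphi_\varepsilon$ be the characteristic functions, and let $\varphi_n$ and $\varphi_{\varepsilon,m}$ be the empirical characteristic functions of $(Y_j)$ and $(\varepsilon^*_j)$. For a kernel $K$ with $\varphi_K=\mathcal FK$ and a bandwidth $b>0$, the density estimator of Neumann [13], which builds on that of Carroll and Hall [2], is

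$$\tilde f_b=\mathcal F^{-1}\Big[\frac{\varphi_K(bu)\varphi_n(u)}{\varphi_{\varepsilon,m}(u)}\mathbf 1_{\{|\varphi_{\varepsilon,m}(u)|\ge m^{-1/2}\}}\Big].\tag{1}$$

Given $U\in(0,\infty]$, the plug-in quantile estimator is any measurable choice of

$$\tilde q_b\in\operatorname*{arg\,min}_{x\in\mathbb R,\ |x|\le U}|\tilde F_b(x)-\tau|,\qquad \tilde F_b(x)=\int_{-\infty}^x\tilde f_b(y)\,dy.\tag{2}$$

Where this is undefined, the estimator may take any value. We consider ordinary smooth errors, for which $1/\varphi_\varepsilon$ grows polynomially.

The difficulty in (2) is the unbounded domain of integration, which corresponds to a pole at frequency zero. Fan [7] truncated the integral and obtained suboptimal rates. For known errors, Hall and Lahiri [10] and Dattner, Goldenshluger and Juditsky [3] worked with direct inversion formulas, cf. Gil-Pelaez [8], while Söhl and Trabs [14] used Fourier multipliers. Dattner, Reiß and Trabs [4] then determined the rate of (2) for unknown errors under a local Hölder condition. This is their main result, Theorem 2.7, and they complemented it by lower bounds and an adaptive procedure. Their proof treats the estimated deconvolution operator as a random Fourier multiplier on Hölder spaces.

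Among later contributions, Trabs [15] carried the multiplier method over to Lévy measures. Dedecker, Fischer and Michel [5] separated low from high frequencies to bound Wasserstein risks, with known errors and under tail conditions. Adusumilli, Kurisu, Otsu and Whang [1] constructed confidence bands from repeated measurements. Mynbaev, Martins-Filho and Brown [12] treated general distributions with known errors, again with a truncated integral. We are not aware of another proof of Theorem 2.7 of [4].

In Section 2 we obtain that theorem, under weaker hypotheses, from two observations. The first is that the distribution function $F_Y$ of the data absorbs the pole:

$$F=F_Y+\mathcal F^{-1}\Big[\varphi_Y(u)\,\frac{1/\varphi_\varepsilon(u)-1}{-iu}\Big].$$

Since $\varphi_{\varepsilon,m}(0)=1$ holds exactly, $\tilde F_b$ has a representation of the same form. Distribution function and density can therefore be handled by one calculation. The second observation is that inverting $\tilde F_b$ does not require uniform consistency of $\tilde f_b$. It is enough to control one weighted integral of its stochastic error, and pointwise moments do that.

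Both devices have classical ancestors. Subtracting a second distribution function to cancel the pole is familiar from Esseen's smoothing inequality [6]. The weighted integral is a continuous form of the peeling argument in M-estimation, cf. van der Vaart [16], Section 5.8. From [4] we retain the integrability argument for $\tilde f_b$, the bias bound, and the use of the Cauchy–Schwarz inequality to separate the two samples.

Section 3 applies the same estimates to the data-driven bandwidth. The proofs are collected in Section 4 and use no result from the papers above.

## 2. Convergence rates

### 2.1. Setting and upper bounds

We write $N=n\wedge m$, $w(u)=1+|u|$, $I_b=[-1/b,1/b]$ and $K_b=b^{-1}K(\cdot/b)$. For $\alpha>0$, let $\langle\alpha\rangle$ be the largest integer strictly below $\alpha$. The Hölder norm on an interval $I$ is

$$\|g\|_{C^\alpha(I)}=\sum_{k=0}^{\langle\alpha\rangle}\sup_I|g^{(k)}|+\sup_{x\ne y\in I}\frac{|g^{(\langle\alpha\rangle)}(x)-g^{(\langle\alpha\rangle)}(y)|}{|x-y|^{\alpha-\langle\alpha\rangle}}.$$

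Fix $\alpha,\beta,R,r,\zeta>0$. The kernel condition is that of [4] and is in force throughout.

**Assumption A.** The real function $K\in L^1(\mathbb R)$ satisfies $\operatorname{supp}\varphi_K\subseteq[-1,1]$ and, with $\ell=\langle\alpha\rangle+1$,

$$\int K(x)\,dx=1,\qquad\int x^kK(x)\,dx=0\quad(1\le k\le\ell),\qquad\int|x|^{\ell+1}|K(x)|\,dx<\infty.$$

The densities $f$ and $f_\varepsilon$ range over the classes

$$\mathcal C^\alpha(R,r,\zeta,U)=\{f:\ \|f\|_\infty\le R,\ |q|\le U,\ \|f\|_{C^\alpha([q-\zeta,q+\zeta])}\le R,\ f(q)\ge r\},$$

$$\mathcal E^\beta(R)=\{f_\varepsilon:\ |1/\varphi_\varepsilon|\le Rw^\beta\text{ on }\mathbb R,\ \mathbb E[\varepsilon_1^2]\le R\}.$$

The constants in $\lesssim$ and $\asymp$ depend only on $\alpha,\beta,R,r,\zeta$ and $K$. Limits, $O_P$ and $o_P$ refer to $N\to\infty$. They are uniform over the two classes, over $U$ and over the joint law of the two samples.

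Call $b\in(0,1]$ *admissible* if $Nb^{2\beta+1}\ge4^{\beta+1}R^2$, and set

$$B(b)=\Big\{\sup_{u\in I_b}\Big|\frac{\varphi_{\varepsilon,m}(u)}{\varphi_\varepsilon(u)}-1\Big|\le\frac12\Big\}.$$

If $b$ is admissible, so is every $\mu\in[b,1]$, and $B(b)\subseteq B(\mu)$. To describe the stochastic error $Z_b=\tilde F_b-K_b*F$, put

$$g_0(u)=\frac{1/\varphi_\varepsilon(u)-1}{-iu},\qquad g_1(u)=\frac1{\varphi_\varepsilon(u)}.$$

Define $\tilde g_0,\tilde g_1$ in the same way with $\varphi_{\varepsilon,m}$ in place of $\varphi_\varepsilon$, and let

$$T_{k,b}=\mathcal F^{-1}\big[\varphi_K(b\,\cdot)(\varphi_n\tilde g_k-\varphi_Yg_k)\big],\qquad k=0,1.$$

The empirical distribution function of $(Y_j)$ is denoted by $F_{Y,n}$.

**Lemma 2.1.** *For admissible $b$ we have $P(B(b)^c)\lesssim(mb^{2\beta+1})^{-1}$. On $B(b)$, the indicator in (1) equals one on $I_b$, the function $\tilde f_b$ is integrable, the minimum in (2) is attained, and*

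$$Z_b=K_b*(F_{Y,n}-F_Y)+T_{0,b},\qquad Z_b'=T_{1,b}.\tag{3}$$

The first term of $Z_b$ involves no deconvolution. The terms $T_{0,b}$ and $T_{1,b}$ differ only in the growth of $g_k$, which is at most $w^{\beta+k-1}$. Accordingly, the pointwise size of $Z_b$ is governed by

$$\sigma_b:=\Big(\frac1N\int_{I_b}w^{2\beta-2}\Big)^{1/2}\asymp N^{-1/2}\cdot\begin{cases}1,&\beta<1/2,\\ (\log(2/b))^{1/2},&\beta=1/2,\\ b^{1/2-\beta},&\beta>1/2.\end{cases}\tag{4}$$

**Proposition 2.2.** *For admissible $b$ and $k=0,1$,*

$$\sup_x\mathbb E\big[|Z_b(x)|\mathbf 1_{B(b)}\big]\lesssim\sigma_b,\qquad\sup_x\mathbb E\big[|Z_b'(x)|\mathbf 1_{B(b)}\big]\lesssim(Nb^{2\beta+1})^{-1/2},\tag{5}$$

$$\mathbb E\Big[\sup_{b\le\mu\le1}\|Z_\mu^{(k)}\|_\infty\mathbf 1_{B(b)}\Big]\lesssim n^{-1/3}+N^{-1/2}b^{-\beta-k}.\tag{6}$$

The crude bound (6) with $k=0$ localizes $\tilde q_b$, and the pointwise bounds (5) then give the main theorem. The case $k=1$ and the supremum over $\mu$ are needed only in Section 3.

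**Theorem 2.3.** *Let $\alpha,\beta,R,r,\zeta>0$, grant Assumption A, and let $b=N^{-1/(2\alpha+2(\beta\vee1/2)+1)}$. Let $U=U_{n,m}\in(0,\infty]$ be arbitrary. Then, uniformly over $f\in\mathcal C^\alpha(R,r,\zeta,U)$ and $f_\varepsilon\in\mathcal E^\beta(R)$ as $N=n\wedge m\to\infty$,*

$$|\tilde F_b(q)-F(q)|=O_P(\psi_N)\qquad\text{and}\qquad|\tilde q_b-q|=O_P(\psi_N),$$

*where*

$$\psi_N=\begin{cases}N^{-1/2},&\beta<1/2,\\ (\log N/N)^{1/2},&\beta=1/2,\\ N^{-(\alpha+1)/(2\alpha+2\beta+1)},&\beta>1/2.\end{cases}$$

### 2.2. Discussion

Theorem 2.3 contains Proposition 2.5 and Theorem 2.7 of [4], with the same estimator, bandwidth and rate. The error class in [4] is defined by

$$R^{-1}w^{-\beta}\le|\varphi_\varepsilon|\le Rw^{-\beta},\qquad|\varphi_\varepsilon'|\le Rw^{-\beta-1},\qquad\mathbb E|\varepsilon_1|^\gamma\le R$$

with $\gamma\ge4$, so it is a subset of $\mathcal E^\beta(R+1)$. The further conditions $\alpha\ge1/2$ and $U=O(\log n)$ imposed there are not needed. We do not revisit the lower bounds of [4] or its result for the loss that is uniform in $\tau$.

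The proof in [4] cuts $\mathbf 1_{(-\infty,0]}$ into a compactly supported part and a smooth part. The smooth part is not integrable. It is handled with a multiplier theorem on Besov spaces, Rosenthal's inequality and a Donsker theorem, and the norm bound for the random multiplier causes the restriction $\alpha\ge1/2$. Identity (3) replaces all of this.

Two more tools of [4] also disappear. A uniform bound for the empirical characteristic process is replaced by the fundamental theorem of calculus. The uniform density bound, proved there by discretization and Bernstein's inequality, is replaced by the weighted integral (13) below.

## 3. Adaptive estimation

The bandwidth in Theorem 2.3 depends on $\alpha$ and $\beta$. Dattner, Reiß and Trabs [4] select it from the data by the method of Lepskiĭ [11], in the form due to Goldenshluger and Nemirovski [9]. We use their rule with two changes, which are described in Remark 3.2.

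Let $m=n$, $L>1$ and $\delta>0$. Take the grid $b_j=L^j/n$, $0\le j\le j_n$, where $b_{j_n}$ is of order $(\log n)^{-3}$, and put

$$\mathcal B_n=\{b_j:\Lambda(b_j)\le1\}\cup\{b_{j_n}\},\qquad\Lambda(b)=\Big(\frac{\log n}n\Big)^{1/2}\int_{I_b}\frac{\mathbf 1_{\{|\varphi_{\varepsilon,m}(u)|\ge m^{-1/2}\}}}{|\varphi_{\varepsilon,m}(u)|}\,du.$$

Fix a smooth function $a_c$ that equals one on $(-\infty,-1]$ and zero on $[0,\infty)$, and let $a=\mathbf 1_{(-\infty,0]}-a_c$. Define

$$\tilde\sigma_{b,X}^2=\frac1{n^2}\sum_{j=1}^n\Big(\int a(x)\,\mathcal F^{-1}\Big[\frac{\varphi_K(bu)e^{iuY_j}}{\varphi_{\varepsilon,m}(u)}\Big](x+\tilde q_b)\,dx\Big)^2,$$

$$\tilde\sigma_{b,\varepsilon}^2=\frac1{4\pi^2m}\int_{I_b}|\varphi_K(bu)|\Big|\frac{\varphi_n(u)}{\varphi_{\varepsilon,m}(u)}\Big|^2du\int_{I_b}|\varphi_K(bu)|\Big|\frac{\mathcal Fa(u)}{\varphi_{\varepsilon,m}(u)}\Big|^2du,$$

$$\tilde\Sigma_b=\frac{(2\sqrt2+\delta)\sqrt{\log\log n}\,\max_{\mu\ge b}\tilde\sigma_{\mu,X}+(\delta\log n)^3\max_{\mu\ge b}\tilde\sigma_{\mu,\varepsilon}}{|\tilde f_b(\tilde q_b)|},$$

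where $\mu$ runs through $\mathcal B_n$. Set $\mathcal U_b=[\tilde q_b-\tilde\Sigma_b,\tilde q_b+\tilde\Sigma_b]$. The selected bandwidth $\tilde b$ is the largest $b\in\mathcal B_n$ for which the intervals $\mathcal U_\mu$ with $\mu\in\mathcal B_n$, $\mu\le b$, have a common point. If one of these quantities is undefined, $\tilde b$ is arbitrary.

**Theorem 3.1.** *Let $m=n$ and $\alpha\ge1/2$, and grant Assumption A. Uniformly over $f\in\mathcal C^\alpha(R,r,\zeta,U)$ and over $f_\varepsilon\in\mathcal E^\beta(R)$ with $|\varphi_\varepsilon|\le Rw^{-\beta}$,*

$$|\tilde q_{\tilde b}-q|=O_P\big(\psi_{n(\delta\log n)^{-6}}\big).$$

**Remark 3.2.** This is the rate of Theorem 3.2 in [4]. The rule there differs in two respects.

(i) Its bandwidth set starts at the first grid point with $1/2\le\Lambda(b_j)\le1$. Since $\Lambda$ is nonincreasing, this gives $\mathcal B_n$ whenever such a point exists. A coarse grid can skip this window, and then the original set consists of $b_{j_n}$ alone.

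(ii) The numerator of $\tilde\Sigma_b$ has the additional term $(1+\delta)|\tilde F_b(\tilde q_b)-\tau|$. If $U-|q|$ is bounded away from zero, this term vanishes for all $b\in\mathcal B_n$ with probability tending to one, as shown in Step 2 of the proof.

Theorem 3.1 therefore covers the original rule unless the window is skipped or $q$ approaches $\pm U$. We make no claim about the original rule in these two cases.

## 4. Proofs

### 4.1. Proofs for Section 2

We use repeatedly that $|\varphi_K|\le\|K\|_{L^1}$, that $w\le2/b$ on $I_b$, and that $\mathbb E|\varphi_n(u)-\varphi_Y(u)|^2\le1/n$.

#### 4.1.1. Proof of Lemma 2.1

The function $D=w^\beta(\varphi_{\varepsilon,m}-\varphi_\varepsilon)$ is continuous, piecewise $C^1$ and zero at the origin. Hence

$$\sup_{I_b}|D|^2\le2\int_{I_b}|D||D'|\le\int_{I_b}\big(|D|^2+|D'|^2\big).$$

The variances of $\varphi_{\varepsilon,m}(u)$ and $\varphi'_{\varepsilon,m}(u)$ are at most $1/m$ and $R/m$. So the last integrand has expectation $\lesssim w^{2\beta}/m$, and $\mathbb E\sup_{I_b}|D|^2\lesssim(mb^{2\beta+1})^{-1}$. Outside $B(b)$ we have $\sup_{I_b}|D|>1/(2R)$, so Markov's inequality gives the probability bound.

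From now on we work on $B(b)$. Admissibility yields $|\varphi_{\varepsilon,m}|\ge(b/2)^\beta/(2R)\ge m^{-1/2}$ on $I_b$. Thus $\tilde f_b=\mathcal F^{-1}h$, where $h=\varphi_K(b\,\cdot)\varphi_n/\varphi_{\varepsilon,m}$ is $C^1$ with compact support. By Plancherel's identity $w\tilde f_b\in L^2$, and $1/w\in L^2$ implies $\tilde f_b\in L^1$. The continuous function $\tilde F_b$ has limits $0$ and $h(0)=1$ at $-\infty$ and $+\infty$. Hence the minimum in (2) is attained, also for $U=\infty$.

The second identity in (3) holds because $\varphi_Yg_1=\varphi_X$. For the first, note that $g_0$ and $\tilde g_0$ are continuous on $I_b$, since $\varphi_\varepsilon$ and $\varphi_{\varepsilon,m}$ are $C^1$ and equal one at the origin. The right-hand side has derivative

$$\mathcal F^{-1}\Big[\varphi_K(b\,\cdot)\big(\varphi_n-\varphi_Y+\varphi_n(\tilde g_1-1)-\varphi_Y(g_1-1)\big)\Big]=T_{1,b}=Z_b'.$$

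It tends to zero at $-\infty$, by dominated convergence and the Riemann–Lebesgue lemma. So does $Z_b$, and the two sides agree. ∎

#### 4.1.2. Proof of Proposition 2.2

Write $B=B(b)$ and $w_k=w^{\beta+k-1}$ for $k=0,1$. Both $|\varphi_\varepsilon(u)-1|^2$ and $m\,\mathbb E|\varphi_{\varepsilon,m}(u)-\varphi_\varepsilon(u)|^2$ are at most

$$\mathbb E|e^{iu\varepsilon_1}-1|^2\le4\wedge Ru^2\lesssim u^2/w(u)^2.$$

Moreover, on $B$ and for $u\in I_b\setminus\{0\}$,

$$|\varphi_\varepsilon(\tilde g_k-g_k)|=|u|^{k-1}\frac{|\varphi_{\varepsilon,m}-\varphi_\varepsilon|}{|\varphi_{\varepsilon,m}|}\le2Rw^\beta|u|^{k-1}|\varphi_{\varepsilon,m}-\varphi_\varepsilon|.$$

Consequently, on $I_b$,

$$|g_k|\lesssim w_k,\qquad\mathbb E\big[|\varphi_\varepsilon(\tilde g_k-g_k)|^2\mathbf 1_B\big]\lesssim w_k^2/m.\tag{7}$$

Now decompose

$$\varphi_n\tilde g_k-\varphi_Yg_k=(\varphi_n-\varphi_Y)g_k+V_k,\qquad V_k=\frac{\varphi_n}{\varphi_\varepsilon}\cdot\varphi_\varepsilon(\tilde g_k-g_k).$$

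*Step 1: the remainder.* Since $\|\varphi_X\|_{L^2}^2=2\pi\|f\|_{L^2}^2\le2\pi R$ and $b$ is admissible,

$$\mathbb E\int_{I_b}\Big|\frac{\varphi_n}{\varphi_\varepsilon}\Big|^2\le\|\varphi_X\|_{L^2}^2+\frac{R^2}n\int_{I_b}w^{2\beta}\lesssim1.\tag{8}$$

The Cauchy–Schwarz inequality for $dP\,du$, which needs no independence of the samples, turns (7) and (8) into

$$\mathbb E\Big[\mathbf 1_B\int_{I_b}|V_k|\Big]\lesssim m^{-1/2}\|w_k\|_{L^2(I_b)}.\tag{9}$$

*Step 2: pointwise bounds.* Let $G_k=\mathcal F^{-1}[\varphi_K(b\,\cdot)g_k]$. The contribution of $(\varphi_n-\varphi_Y)g_k$ to $T_{k,b}(x)$ is

$$\frac1n\sum_{j=1}^n\big(G_k(x-Y_j)-\mathbb E\,G_k(x-Y_j)\big).$$

The density $f_Y=f*f_\varepsilon$ is bounded by $R$. By Plancherel's identity and (7), this average has variance at most $R\|G_k\|_{L^2}^2/n\lesssim\|w_k\|_{L^2(I_b)}^2/n$. Together with (9),

$$\sup_x\mathbb E\big[|T_{k,b}(x)|\mathbf 1_B\big]\lesssim N^{-1/2}\|w_k\|_{L^2(I_b)}.$$

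Also $\mathbb E|K_b*(F_{Y,n}-F_Y)(x)|\le\|K\|_{L^1}n^{-1/2}\lesssim\sigma_b$. In view of (3), this proves (5).

*Step 3: uniform bounds.* For every $\mu\in[b,1]$,

$$\|T_{k,\mu}\|_\infty\le\|K\|_{L^1}\int_{I_b}\big(|\varphi_n-\varphi_Y||g_k|+|V_k|\big).$$

By (7) and (9), the expectation of the right-hand side on $B$ is

$$\lesssim N^{-1/2}\big(\|w_k\|_{L^1(I_b)}+\|w_k\|_{L^2(I_b)}\big)\lesssim N^{-1/2}b^{-\beta-k}.$$

The remaining term in (3) is at most $\|K\|_{L^1}\|F_{Y,n}-F_Y\|_\infty$ for every bandwidth. Let $M=\lceil n^{1/3}\rceil$ and choose $y_j$ with $F_Y(y_j)=j/M$ for $0<j<M$. Monotonicity gives

$$\|F_{Y,n}-F_Y\|_\infty\le\frac1M+\Big(\sum_{0<j<M}|F_{Y,n}(y_j)-F_Y(y_j)|^2\Big)^{1/2}.$$

The expectation is at most $1/M+(M/n)^{1/2}\lesssim n^{-1/3}$, and (6) follows. ∎

#### 4.1.3. Proof of Theorem 2.3

*Step 1: deterministic bounds.* This step holds for every $b\in(0,1]$. We have $|f(x)-f(q)|\le R|x-q|^{\alpha\wedge1}$ for $|x-q|\le\zeta$. So there is $\rho\in(0,\zeta/2]$, depending only on $\alpha,R,r,\zeta$, such that $f\ge r/2$ on $J=[q-\rho,q+\rho]$. The bias satisfies

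$$\|K_b*F-F\|_\infty\lesssim b,\qquad\sup_J|K_b*F-F|\lesssim b^{\alpha+1}.\tag{10}$$

The first bound holds because $F$ is $R$-Lipschitz. For the second, let $P_x(t)$ be the Taylor polynomial of degree $\ell$ of $t\mapsto F(x+t)$, where $x\in J$. Then $|F(x+t)-P_x(t)|\lesssim|t|^{\alpha+1}$ for all real $t$. For $|t|\le\zeta/2$ this is Taylor's theorem. For larger $|t|$ it holds because $F$ and the coefficients of $P_x$ are bounded and $\ell\le\alpha+1$. Assumption A gives $\int K(z)P_x(-bz)\,dz=F(x)$ and $\int|z|^{\alpha+1}|K(z)|\,dz<\infty$, which proves (10).

Since $q$ is a competitor in (2) and $F(q)=\tau$, we have $|\tilde F_b(\tilde q_b)-\tau|\le|(\tilde F_b-F)(q)|$. By the monotonicity of $F$ and the choice of $\rho$,

$$\frac r2\big(|\tilde q_b-q|\wedge\rho\big)\le|F(\tilde q_b)-\tau|\le|(\tilde F_b-F)(\tilde q_b)|+|(\tilde F_b-F)(q)|.\tag{11}$$

*Step 2: localization.* Now let $b$ be the bandwidth of the theorem. Then $Nb^{2\beta+1}\ge b^{-2\alpha}\to\infty$, so $b$ is eventually admissible and $P(B(b))\to1$. By (4), $b^{\alpha+1}\lesssim\sigma_b\asymp\psi_N$. Hence (5) gives $Z_b(q)=O_P(\psi_N)$, and with (10) the first assertion follows.

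By (10) and (6), the right-hand side of (11) is $\lesssim b+\|Z_b\|_\infty=o_P(1)$. Thus $\tilde q_b\in J$ with probability tending to one. In that case (10) and (11) give, for a constant $C$,

$$\frac r2|\tilde q_b-q|\le Cb^{\alpha+1}+2|Z_b(q)|+|Z_b(\tilde q_b)-Z_b(q)|.\tag{12}$$

*Step 3: the increment.* Put

$$W=\int_{-\rho}^{\rho}\frac{|Z_b'(q+t)|}{|t|+1/N}\,dt.\tag{13}$$

Integrating $Z_b'$ from $q$ to $x$ shows that

$$|Z_b(x)-Z_b(q)|\le\big(|x-q|+1/N\big)W\qquad\text{for all }x\in J.$$

By Fubini's theorem and (5), $\mathbb E[W\mathbf 1_{B(b)}]\lesssim b^\alpha\log N\to0$. So $W\le r/4$ with probability tending to one, and then (12) becomes

$$\frac r4|\tilde q_b-q|\le Cb^{\alpha+1}+2|Z_b(q)|+\frac r{4N}=O_P(\psi_N).\qquad∎$$

### 4.2. Proof of Theorem 3.1

Constants may now also depend on $\delta$, $a_c$ and the grid. Put

$$\nu=n(\delta\log n)^{-6},\qquad\bar b=\nu^{-1/(2\alpha+2(\beta\vee1/2)+1)},\qquad\lambda_b=(\log n)^3\sigma_b.$$

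Then $\lambda_b$ decreases in $b$, and (4) gives $\bar b^{\alpha+1}\lesssim\lambda_{\bar b}\asymp\psi_\nu$.

*Step 1: the bandwidth set.* Let $\underline b=c_0(\log n/n)^{1/(2\beta+2)}$ with a constant $c_0>0$. Since $n\underline b^{2\beta+1}\to\infty$, Lemma 2.1 allows us to work on $B(\underline b)$. There $|\varphi_{\varepsilon,m}|\asymp w^{-\beta}$ on $I_{\underline b}$, so

$$\Lambda(b)\asymp(\log n/n)^{1/2}b^{-\beta-1}\qquad\text{for }b\in[\underline b,1],$$

with constants that do not depend on $c_0$. Fix $c_0$ so small that $\Lambda(\underline b)>1$. As $\Lambda$ is nonincreasing, $\mathcal B_n$ is contained in the deterministic set $\mathcal G=\{b_j:b_j\ge\underline b\}$, which has $O(\log n)$ elements.

Let $b_*$ be the largest grid point not exceeding $\kappa\bar b$, where the constant $\kappa\in(0,1)$ is chosen in Step 4. From $\alpha\ge1/2$ we get $\bar b\ge\nu^{-1/(2\beta+2)}$, so $b_*/\underline b\to\infty$. Hence $\Lambda(b_*)\to0$ and $b_*\in\mathcal B_n$ for large $n$.

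*Step 2: simultaneous error bounds.* Since $n\underline b^{2\beta+2}\to\infty$, the bound (6) yields

$$\max_{b\in\mathcal G}\big(\|Z_b\|_\infty+\|Z_b'\|_\infty\big)=o_P(1).$$

With (10) and (11) this gives $\max_{b\in\mathcal G}|\tilde q_b-q|=o_P(1)$. We also have $|f(x+t)-f(x)|\lesssim|t|^{\alpha\wedge1}$ for $x\in J$ and $t\in\mathbb R$, so $\sup_J|K_b*f-f|\lesssim b^{\alpha\wedge1}$. Because $\tilde f_b=K_b*f+Z_b'$, we may restrict ourselves to an event of probability tending to one on which

$$\tilde q_b\in J\quad\text{and}\quad r/4\le\tilde f_b\le2R\ \text{ on }J\qquad\text{for all }b\in\mathcal G.\tag{14}$$

On this event $\frac r4|\tilde q_b-q|\le|\tilde F_b(\tilde q_b)-\tilde F_b(q)|\le2|\tilde F_b(q)-\tau|$. By (5),

$$\mathbb E\Big[\mathbf 1_{B(\underline b)}\sum_{b\in\mathcal G}|Z_b(q)|/\lambda_b\Big]\lesssim(\log n)^{-2}.$$

Together with (10) we obtain, uniformly in $b\in\mathcal G$,

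$$|\tilde q_b-q|\le Cb^{\alpha+1}+o_P(1)\lambda_b.\tag{15}$$

If $U-|q|$ is bounded away from zero, then with probability tending to one all $\tilde q_b$ are interior minimizers of $|\tilde F_b-\tau|$. By (14) they are then zeros of $\tilde F_b-\tau$, as claimed in Remark 3.2(ii).

*Step 3: the critical values.* Only their order is needed. The first integral in $\tilde\sigma^2_{b,\varepsilon}$ is at most $4\|K\|_{L^1}\int_{I_{\underline b}}|\varphi_n/\varphi_\varepsilon|^2$, which is $O_P(1)$ by (8). It is at least $2\pi\|\tilde f_b\|_{L^2}^2/\|K\|_{L^1}$, which is $\gtrsim1$ by (14).

For the second integral, integration by parts gives $\mathcal Fa(u)=(1+\mathcal F[a_c'](u))/(iu)$. Since $a\in L^1$, it follows that $|\mathcal Fa|\lesssim1/w$ everywhere, and that $|\mathcal Fa|\gtrsim1/w$ outside some interval $[-u_0,u_0]$. Moreover $|\varphi_K|\ge1/2$ on some interval $[-c_1,c_1]$. Up to constants, the second integral therefore lies between

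$$\int_{u_0\le|u|\le c_1/b}w^{2\beta-2}\qquad\text{and}\qquad\int_{I_b}w^{2\beta-2}.$$

Both are of order $n\sigma_b^2$, because $\max\mathcal G\to0$. Hence $\sigma_b\lesssim\tilde\sigma_{b,\varepsilon}\le O_P(1)\sigma_b$ uniformly in $b\in\mathcal G$.

The integral in $\tilde\sigma^2_{b,X}$ equals $\mathcal FH(Y_j)$, where

$$H(u)=\frac{\mathcal Fa(-u)\,e^{-iu\tilde q_b}\,\varphi_K(bu)}{2\pi\,\varphi_{\varepsilon,m}(u)},\qquad\|H\|_{L^2}^2\lesssim n\sigma_b^2.$$

Writing $\varphi_n=\varphi_Y+(\varphi_n-\varphi_Y)$ and using $2|H(u)H(v)|\le|H(u)|^2+|H(v)|^2$, we get pathwise

$$n\tilde\sigma_{b,X}^2=\iint H(u)\overline{H(v)}\varphi_n(u-v)\,du\,dv\le\int|\mathcal FH|^2f_Y+\|H\|_{L^2}^2\int_{-2/\underline b}^{2/\underline b}|\varphi_n-\varphi_Y|.$$

The first term is at most $2\pi R\|H\|_{L^2}^2$. The last integral has expectation at most $4/(\underline b\sqrt n)\to0$. Thus $\tilde\sigma_{b,X}\le O_P(1)\sigma_b$ uniformly in $b\in\mathcal G$.

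By (14) and the monotonicity of $\sigma_b$, there are a constant $c>0$ and a random variable $\Xi=O_P(1)$ such that

$$c\lambda_b\le\tilde\Sigma_b\le\Xi\lambda_b\qquad\text{for all }b\in\mathcal B_n.\tag{16}$$

*Step 4: comparison with $b_*$.* For $b\le b_*$ we have $b^{\alpha+1}\le\kappa\bar b^{\alpha+1}\lesssim\kappa\lambda_b$. The constants in (15) and (16) do not depend on $\kappa$. So for $\kappa$ small enough, with probability tending to one, $q\in\mathcal U_b$ for all $b\in\mathcal B_n$ with $b\le b_*$. Then $\tilde b\ge b_*$, and $\mathcal U_{\tilde b}$ meets $\mathcal U_{b_*}$. Since $b_*\asymp\bar b$, we conclude that

$$|\tilde q_{\tilde b}-q|\le\tilde\Sigma_{\tilde b}+2\tilde\Sigma_{b_*}\le3\,\Xi\,\lambda_{b_*}=O_P(\psi_\nu).\qquad∎$$
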